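\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\aA}{{\mathcal A}}
\newcommand{\dD}{{\mathcal D}}
\newcommand{\pP}{{\mathcal P}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}

\title{Hilbert Schemes of Points and\\
the Growth of Donaldson-Thomas Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Behrend and Fantechi computed the degree zero Donaldson-Thomas
invariants of an arbitrary projective Calabi-Yau threefold. In positive
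degree, string theory predicts faster than exponential growth.

We prove that on every projective Calabi-Yau threefold of non-zero Euler
characteristic, infinitely many Hilbert schemes of curves of positive
arithmetic genus have virtual count at least $\exp(c\,d^{4/3})$ in
absolute value, where $d$ is the degree.

The main step is that the invariants near the Castelnuovo bound control
the size of all reduced invariants of positive genus, as well as the size
of the degree zero series. We do not reach the exponent $3/2$ predicted by
black hole entropy, and our lower bound concerns the unreduced invariants
only.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsubsection*{The growth problem}

Let $X$ be a projective Calabi-Yau threefold with an ample divisor $H$.
Denote by $I_{n,\beta}$ the virtual count of the Hilbert scheme of
subschemes $C\subset X$ of dimension at most one, with numerical class
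$\beta$ and $\chi(\O_C)=n$. The degree of $C$ is $d=H\cdot\beta$ and its
arithmetic genus is $1-n$. Put
$$D=\sum_{\beta,n}I_{n,\beta}\,(-y)^nQ^\beta\,.$$
The part with $\beta=0$ comes from Hilbert schemes of points. It is given
by
\begin{equation}\label{BF}
D_0=M(y)^{\chi(X)}\,,\qquad M(y)=\prod_{n\geq1}(1-y^n)^{-n}\,.
\end{equation}
This was conjectured in \cite{MNOP} and proved by Behrend and Fantechi
\cite{BF}, and also in \cite{Li,LP}. The {\em reduced\/} series is
$Z=D/D_0$. We write $Z_{\beta,n}$ for its coefficient of $y^nQ^\beta$.

No formula like (\ref{BF}) is expected in positive degree, but one can ask
how large the invariants are. Katz, Klemm and Vafa \cite{KKV} predicted
from black hole entropy that curve counts in degree $d$ grow like
$\exp(c\,d^{3/2})$. Denef and Moore \cite{DM} asked whether the signs in
the virtual count might cancel most of this growth. Numerical evidence is
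discussed in \cite{HKMT}. We know of no published superexponential lower
bound which applies to an arbitrary $X$ with $\chi(X)\neq0$.

\subsubsection*{Results}

Assume that $\chi(X)\neq0$. We prove that there is a constant $c>0$ such
that
\begin{equation}\label{big}
|I_{n,\beta}|\geq\exp(c\,d^{4/3})\qquad\text{and}\qquad n\leq-c\,d^2
\end{equation}
for infinitely many pairs $(\beta,n)$. This is Theorem~\ref{growth}. There
is no assumption on the Picard number, on mirror symmetry, or on the
existence of rational curves.

Our second result holds for all $X$. We attach to $(X,H)$ a positive
integer $f$, the least degree of a surface class with a non-zero rank zero
Donaldson-Thomas invariant. For small $\eta>0$, the {\em edge\/} is the
range
$$n\leq-\frac{d^2}{2f+\eta}\,.$$
Let $4/3\leq\theta<2$. We prove:

\smallskip\noindent
$\bullet$ If $|Z_{\beta,n}|\leq\exp(o(d^\theta))$ on the edge, then the
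same bound holds for all $n\leq0$.

\smallskip\noindent
So if the reduced invariants have black hole growth, this growth occurs
already among curves whose genus is quadratic in the degree.

\subsubsection*{Where the exponent comes from}

The following is only a heuristic. A curve of degree $d$ on a fixed surface
can have genus of order $d^2$. We can add on the order of $d^2$ points to
it and keep the genus positive. The coefficient of $y^m$ in $M(y)$ is
roughly $\exp(c\,m^{2/3})$, which suggests (\ref{big}).

The work lies in excluding cancellation. A priori, the curves of large
genus could have virtual count zero. Even if they do not, their generating
series could imitate $M(y)^{-\chi(X)}$ and absorb the contribution of the
points.

The proof has three steps. First, wall crossing expresses an invariant on
the edge as a bilinear expression in counts of sheaves on surfaces of
degree $f$ and counts of residual curves. Second, we twist the sheaves by
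$\O(lH)$. Residual curves of degree $k$ then appear with the factor
$y^{lk}$, so a difference operator in $l$ separates the values of $k$. This
costs only an exponential factor. Third, we divide by the generating series
of the sheaves. We do not know this series, but a non-zero holomorphic
function of slow growth on the disc cannot be very small, and this is
enough.

\subsubsection*{Earlier work}

The wall crossing between curves and sheaves on surfaces goes back to Denef
and Moore \cite{DM}, Toda \cite{TodaBG}, and Feyzbakhsh and Thomas
\cite{FT1,FT2}. Our edge formula is a version, for any Picard number, of
the formula of Alexandrov, Feyzbakhsh, Klemm, Pioline and Schimannek
\cite{AFKPS}. See also the work of Liu and Ruan \cite{LR} on the
Castelnuovo bound. The proof of Proposition~\ref{exists} follows
\cite{FT1}. These arguments apply to every $X$ because of the
Bogomolov-Gieseker inequality of Li, Liu, Perry and Zhao \cite{LLPZ}.

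Separating exponentials by a difference operator is Prony's method.
Lemma~\ref{mean} is a variant of the minimum modulus theorems of Cartwright
\cite{Car} and Linden \cite{Lin}. Our contribution is to invert the edge
formula with bounds, and to deduce the two results above.

\subsubsection*{What is not proved}

The conjecture of \cite{KKV} is not settled here. Our exponent is $4/3$ and
not $3/2$. The growth we detect is forced by the points, so we obtain no
lower bound for the reduced invariants. The classes in (\ref{big}) lie
outside the range $|n|=O(d^{3/2})$ considered in \cite{DM}. Finally, we get
infinitely many degrees, but not all large degrees.

\subsubsection*{Conventions}

Throughout, $X$ is a smooth connected complex projective threefold with
$\omega_X\cong\O_X$ and $H^1(X,\O_X)=0$. All classes are taken up to
numerical equivalence. We write $N_1$ for the lattice of curve classes,
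$\tau$ for the number of numerically trivial line bundles, and
$\langle v,v'\rangle$ for the Euler form. A class $v$ is identified with
its Chern character, and $\ch^\sigma=e^{-\sigma H}\ch$.

Statement (\ref{big}) does not depend on $H$. We assume that $H$ is twice a
very ample divisor. By the classical genus bound, every subscheme of
dimension at most one and degree $d$ has
\begin{equation}\label{cast}
\chi(\O_C)\geq-d^2/2\,.
\end{equation}
In estimates, $C$ is a constant which may change from line to line. The
{\em order\/} of a Laurent series is its lowest exponent.

\section{Sheaves on surfaces}

\subsection{Preliminaries on tilt stability}

We recall what we need from \cite{BMT,BMS}, in the notation of
\cite[Section~1]{FT2}. Let $U=\{(b,w)\mid w>b^2/2\}$. Let $\aA_b$ be the
tilt of the category of coherent sheaves at the value $b$ of the slope
$H^2\ch_1/H^3\ch_0$. For $(b,w)\in U$, the function
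$$\nu_{b,w}=\frac{H\ch_2-wH^3\ch_0}{H^2\ch_1^b}\,,$$
taken to be $+\infty$ if the denominator vanishes, is a weak stability
condition on $\aA_b$. Semistable objects satisfy
$$\Delta=(H^2\ch_1)^2-2H^3\ch_0\cdot H\ch_2\geq0\,.$$

The walls for a class $v$ are chords of $U$, and they are locally finite.
If $v$ has non-zero rank $r$, they lie on lines through
$\Pi(v)=(H^2\ch_1,H\ch_2)/rH^3$. If $v$ has rank zero, they lie on lines of
slope $H\ch_2/H^2\ch_1$. Along such a line, $\nu_{b,w}(v)$ is the slope of
the line. An object which is semistable at one point of the chord is
semistable at all of them.

Consider a chord of slope $\sigma$. Its endpoints lie over
$b=\sigma\pm\varrho$, and we call $\varrho$ its {\em radius}. Let $E$ be an
object of rank $r$, semistable of slope $\sigma$ on this chord, and put
$x=H^2\ch_1^\sigma(E)/H^3>0$. Evaluating at the midpoint gives
$H\ch_2^\sigma(E)=r\varrho^2H^3/2$. Hence
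\begin{equation}\label{bog}
\Delta(E)=(H^3)^2(x^2-r^2\varrho^2)\,,\qquad x\geq|r|\varrho\,.
\end{equation}
At the midpoint, Theorem~1.1 of \cite{LLPZ} reads as follows.

\begin{thm}[Li-Liu-Perry-Zhao]
There is a constant $\mathsf C$, depending only on $(X,H)$, such that every
$E$ as above satisfies
\begin{equation}\label{bmt}
\ch_3^\sigma(E)\leq\tfrac16\varrho^2xH^3+\mathsf C\sqrt{\Delta(E)}\,.
\end{equation}
\end{thm}

For classes of finite slope there are Joyce-Song invariants
$J_{b,w}(v)\in\qq$. See \cite{JS} and \cite[Section~4]{FT2}, and
\cite[Section~6]{LLPZ} for their use on arbitrary $X$. We will use three
properties.

(i) The invariant vanishes if there are no semistable objects. If all
semistable objects are stable, it is the Euler characteristic of their
moduli space weighted by the Behrend function. For a projective moduli
space this is the virtual count \cite{Beh}.

(ii) The invariant is constant on chambers, and there is an outermost
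chamber, containing the points with $w\gg0$. There, the semistable objects
of rank one are the torsion-free sheaves. Those of rank zero are the pure
two-dimensional sheaves which are semistable for the slope
$H\ch_2/H^2\ch_1$.

(iii) Let $J$ and $J'$ be the invariants on the two sides of a wall, in
either order. Then $J'(v)-J(v)$ is a finite linear combination of products
$J(v_1)\cdots J(v_r)$. Here $r\geq2$, $v=\sum v_i$, and the $v_i$ are
classes of objects which are semistable on the wall, of the same slope as
$v$. A decomposition into two classes, one of rank one and one of rank
zero, has coefficient
$\pm(-1)^{\langle v_1,v_2\rangle}\langle v_1,v_2\rangle$. The sign depends
only on which of the two has the larger slope on the side of $J$.

\subsection{Invariants of rank zero}

By a {\em surface sheaf\/} we mean a pure two-dimensional sheaf which is
slope semistable as in (ii). Its {\em degree\/} is $H^2\ch_1$. For a class
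$\gamma$ of rank zero and positive degree, $J(\gamma)$ denotes the
invariant in the outermost chamber. Tensoring with $\O(H)$ preserves slope
semistability, so $J(e^H\gamma)=J(\gamma)$.

\begin{lem}\label{nowall}
On a chord of radius $\varrho$, a class $\gamma$ of rank zero with
$x<2\varrho$ has the same semistable objects and the same invariant as in
the outermost chamber.
\end{lem}
\begin{proof}
On a wall for $\gamma$ of radius $\varrho'\geq\varrho$, some factor has
non-zero rank. Then at least two factors do, and (\ref{bog}) gives
$x\geq2\varrho'$.
\end{proof}

\begin{lem}\label{bounded}
Consider surface sheaves of degree at most a given number. They satisfy
$$\ch_3\leq\frac{(H\ch_2)^2}{2H^2\ch_1}+C\,.$$
If $H\ch_2$ is fixed and $\ch_3$ is bounded below, only finitely many
classes occur.
\end{lem}
\begin{proof}
The second statement follows from the boundedness theorem for slope
semistable sheaves \cite[Theorem~4.4]{Lan}. It implies that $\ch_3$ is
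bounded above when $H\ch_2$ is fixed. The quantity
$\ch_3-(H\ch_2)^2/2H^2\ch_1$ is invariant under tensoring with $\O(H)$. So
for the first statement we may assume that $0\leq H\ch_2<H^2\ch_1$, and
this leaves finitely many values of $H\ch_2$.
\end{proof}

\subsection{Non-vanishing}

\begin{prop}\label{exists}
For large integers $a$, the class
$$\gamma=e^{aH}-e^{-aH}=(0,\,2aH,\,0,\,a^3H^3/3)$$
has $J(\gamma)\neq0$.
\end{prop}
\begin{proof}
Let $F$ be a surface sheaf of class $\gamma$. We first show that $F=L|_S$,
for a line bundle $L$ of class $aH$ and a divisor $S$ of class $2aH$.

By (\ref{bmt}), $F$ can be semistable only on chords with
$\varrho^2\geq a^2-6\mathsf C$. So $F$ is destabilized on such a chord, by
an exact sequence $F_1\to F\to F_2$ of semistable objects of slope zero.
The subobject $F_1$ is a sheaf, of some rank $r>0$. We have $x_1+x_2=2a$
and $x_i\geq r\varrho$. Hence $r=1$ and $|x_i-a|\leq a-\varrho=O(1/a)$.
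Since $H^3x_i$ is an integer, $x_1=x_2=a$.

Both $F_i$ therefore have discriminant $\delta=(H^3)^2(a^2-\varrho^2)$,
which is an integer. Adding (\ref{bmt}) for $F_1$ and $F_2$ gives
$$\frac{a\,\delta}{3H^3}\leq2\mathsf C\sqrt\delta\,.$$
So $\delta=0$ and $\varrho=a$. Moreover, both inequalities are equalities,
so that $\ch_3(F_1)=a^3H^3/6$.

The torsion subsheaf of $F_1$ is a subobject in $\aA_b$ for all $|b|<a$.
Its degree is at most $H^2\ch_1^b(F_1)=(a-b)H^3$, hence zero. If it were
non-zero, it would have slope $+\infty$ and destabilize $F_1$. Thus
$F_1=I_W\otimes L$ with $\dim W\leq1$. By the Hodge index theorem,
$\delta=0$ forces $L\equiv aH$ and $\dim W\leq0$. The value of $\ch_3(F_1)$
shows that $W$ is empty.

The image of $L$ in the pure sheaf $F$ is $L|_S$, for an effective divisor
$S$, and $h^{-1}(F_2)=L(-S)$. As $F_2\in\aA_b$ for all $|b|<a$, we get
$H^2S\geq2aH^3$. So $F/(L|_S)$ has dimension at most one and $S\equiv2aH$.
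Then $L|_S$ and $F$ have the same Chern character, and they are equal.

Conversely, every such $L|_S$ is stable. A proper pure quotient is
$L|_{S'}$ with $0<S'<S$, and by the Hodge index theorem its slope is
$$a-\frac{HS'^2}{2H^2S'}\geq a-\frac{H^2S'}{2H^3}>0\,.$$

By Kodaira vanishing, $L|_S$ determines $L$, and all linear systems of
class $2aH$ have the same dimension $N$. So there is a bijective morphism
from $\tau^2$ copies of ${\mathbb P}^N$ to the moduli space. From
$H^1(\O_S)=0$ and $h^0(\O_S(S))=N$ we get $\dim\Ext^1(F,F)\leq N$. Hence
the moduli space is smooth of dimension $N$, and
$J(\gamma)=(-1)^N\tau^2(N+1)$.
\end{proof}

\begin{defn}
Let $f$ be the least degree of a class $\gamma$ with $J(\gamma)\neq0$. Let
$\pP$ be the set of first Chern classes of such classes of degree $f$.
\end{defn}

The set $\pP$ is finite. For $P\in\pP$ we put $c_P=HP^2/2$. Since $H$ is
divisible by two, $c_P$ and $f/4$ are integers.

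The class of a two-dimensional sheaf with first Chern class $P$ can be
written as
$$\gamma=1-e^{-P}-(0,0,\alpha,m)\,,\qquad\alpha\in N_1\,,\quad m\in\zz\,.$$
We define
$$\Omega(P,\alpha,m)=\epsilon\,(-1)^{\chi(\O(P))+P\cdot\alpha}J(\gamma)\,,$$
where $\epsilon=\pm1$ is a universal sign, fixed in the proof of
Proposition~\ref{edge}. Multiplying $\gamma$ by $e^{-lH}$ gives
\begin{equation}\label{twist}
\Omega(P,\alpha,m)=
\Omega\big(P,\ \alpha+lPH,\ m-l(H\cdot\alpha+c_P)-l^2f/2\big)\,.
\end{equation}

\section{The edge}

\subsection{Walls for ideal sheaves}

Let $v=(1,0,-\beta,-n)$, with $d=H\cdot\beta$ large. In this section, the
constants implied by $O(\cdot)$ depend only on $(X,H)$.

Let $s_0\geq d/2f$ be a real number. Call a class $v'$
{\em $s_0$-admissible\/} if $\Delta(v')\geq0$ and
$$v'=v-\gamma_1-\ldots-\gamma_r\,,\qquad r\geq0\,,$$
where the $\gamma_i$ are classes of surface sheaves of slope at most
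$-s_0$, of total degree $pH^3$ with $p\leq s_0$.

\begin{lem}\label{walls}
Let $v'$ be $s_0$-admissible.

\noindent{\rm(a)} We have $pH^3\leq d/s_0+O(1/d)$ and
$\Delta(v')\leq2H^3d$.

\noindent{\rm(b)} Let $s\geq s_0$. The line of slope $-s$ through $\Pi(v')$
meets $U$. In any decomposition of $v'$ into classes of semistable objects
of slope $-s$ on this chord, one class has rank one and is
$s_0$-admissible. The others have rank zero and satisfy the hypothesis of
Lemma~\ref{nowall}.
\end{lem}
\begin{proof}
We have $H\ch_2(v')\geq-d+s_0pH^3$. Hence
$$0\leq\frac{\Delta(v')}{(H^3)^2}\leq\frac{2d}{H^3}-p(2s_0-p)\,.$$
As $0\leq p\leq s_0$, this gives the bound on $\Delta(v')$, and $p=O(1)$.
It then gives $pH^3\leq2d/(2s_0-p)$, which proves (a).

On the line of slope $-s$ we have $x=s-p$ and
$\varrho^2=x^2-\Delta(v')/(H^3)^2>0$. Thus $x-\varrho=O(1)$, and in
particular $x<3\varrho$. By (\ref{bog}), the ranks $r_i$ of the factors
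satisfy $\sum|r_i|<3$. Their sum is one, so one of them is one and the
others are zero. The factors of rank zero have
$\sum x_i\leq x-\varrho=O(1)$. So Lemma~\ref{nowall} applies to them, and
the factor of rank one is admissible.
\end{proof}

In particular, the walls in this range have rational slope. For irrational
$s\geq s_0$, we write $J_s(v')$ for the invariant on the line of slope
$-s$, and $J_\infty(v')$ for the invariant in the outermost chamber. A
torsion-free sheaf of rank one is an ideal sheaf tensored with a line
bundle, so
\begin{equation}\label{infty}
J_\infty\big(e^{-P}(1,0,-\beta',-n')\big)=\tau\,I_{n',\beta'}\,.
\end{equation}

\begin{lem}\label{vanish}
Let $s$ be irrational with $2d/3f\leq s\leq2d/f$. If $J_s(v)\neq0$, then
$-n\leq sd/2+O(d)$.
\end{lem}
\begin{proof}
Put $s_0=3s/4$. We apply property~(iii) repeatedly, to all walls between
$s$ and $s_0$. By Lemma~\ref{walls} this process ends. It shows that
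$v=v'+\gamma_1+\ldots+\gamma_r$, where $v'$ is $s_0$-admissible,
$J_{s_0}(v')\neq0$, and the $\gamma_i$ are classes of surface sheaves of
slope between $-s$ and $-s_0$.

Put $d_i=-H\ch_2(\gamma_i)$ and $d'=-H\ch_2(v')$, so that
$d=d'+\sum d_i$. The total degree of the $\gamma_i$ is bounded, so
Lemma~\ref{bounded} gives $\ch_3(\gamma_i)\leq sd_i/2+O(1)$.

Now let $u=\Delta(v')/2H^3$. Then $0\leq u\leq d$ and $u=d'+O(1)$. The
class $e^{pH}v'$ has $H^2\ch_1=0$ and $H\ch_2=-u$. On the line of slope
$-s_0$ we have $x=s_0-p$ and $\varrho^2=x^2-2u/H^3$, and
$$\ch_3^{-s_0}(v')=\ch_3(e^{pH}v')-xu+\tfrac16x^3H^3\,.$$
So (\ref{bmt}) says that $\ch_3(e^{pH}v')\leq\frac23xu+O(\sqrt d)$. Hence
$\ch_3(v')\leq sd'/2+O(d)$. Adding these bounds gives the claim, as
$\ch_3(v)=-n$.
\end{proof}

\subsection{The edge formula}

From now on $\Phi=\phi(y)Z$, where $\phi\in\cc[[y]]$ has constant term one.
The two cases of interest are $\Phi=D$ and $\Phi=Z$. By (\ref{cast}), the
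coefficient $\Phi_{\beta,n}$ vanishes unless $\beta$ is effective or zero
and $n\geq-(H\cdot\beta)^2/2$.

\begin{prop}\label{edge}
Fix $0<\eta\leq1/2$. For large $d$ and $P\in\pP$ there are numbers
$k_P(d)=\eta d/(f+\eta)+O(1)$ with the following property. If
$H\cdot\beta=d$ and $n\leq-d^2/(2f+\eta)$, then
\begin{equation}\label{edgeformula}
\Phi_{\beta,n}=\sum\big(\chi(\O(P))-m-P\cdot\beta\big)\,
\Omega(P,\alpha,m)\,\Phi_{\beta',n'}\,.
\end{equation}
The sum extends over $P\in\pP$ and all decompositions
$$\beta=\alpha+\beta'\,,\qquad n=m+n'-P\cdot\beta'\,,\qquad
0\leq H\cdot\beta'<k_P(d)\,.$$
\end{prop}
\begin{proof}
The sum is finite by Lemma~\ref{bounded}. It suffices to treat $\Phi=D$.
Indeed, the weights in (\ref{edgeformula}) do not involve $n'$, and the
range of validity is stable under decreasing $n$. So the formula survives
multiplication by a power series in $y$.

Choose an irrational $s$, depending only on $d$ and $\eta$, with
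$0\leq s-d/(f+\eta)\leq1$. By Lemma~\ref{vanish} we have $J_s(v)=0$.

We now apply property~(iii) repeatedly to the walls between $s$ and
$\infty$. This expresses $J_s(v)-J_\infty(v)$ as a linear combination of
products $J(\gamma_1)\cdots J(\gamma_r)J_\infty(v')$, with $r\geq1$ and
$v'$ an $s$-admissible class. By Lemma~\ref{walls}(a), the total degree of
the $\gamma_i$ is less than $f+1$. So in a non-zero product we have $r=1$
and $\ch_1(\gamma_1)\in\pP$. On the outer side of each wall, the class of
rank one has the smaller slope. Hence, with a universal sign $\epsilon$,
$$J_\infty(v)=\epsilon\sum_\gamma(-1)^{\langle v,\gamma\rangle}
\langle v,\gamma\rangle\,J(\gamma)\,J_\infty(v-\gamma)\,,$$
the sum extending over the classes $\gamma$ of degree $f$ and slope less
than $-s$.

If $\gamma$ is given by $(P,\alpha,m)$, then
$v-\gamma=e^{-P}(1,0,-\beta',-n')$, with $\beta'$ and $n'$ as in the
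statement. Riemann-Roch gives
$$\langle v,\gamma\rangle=\chi(\O(P))-m-P\cdot\beta\,.$$
The slope of $\gamma$ is $-(d-H\cdot\beta'+c_P)/f$. It is less than $-s$ if
and only if $H\cdot\beta'<k_P(d)$, where $k_P(d)=d-fs+c_P$. Finally,
$\langle v,\gamma\rangle+n-n'$ has the parity of
$\chi(\O(P))+P\cdot\alpha$. Now (\ref{edgeformula}) follows from
(\ref{infty}).
\end{proof}

\subsection{Inverting the edge formula}

Let $\TT$ be the compact torus of unitary characters of $N_1$. For
$\xi\in\TT$, $P\in\pP$ and integers $j$, $k$, we define
\begin{align*}
h_{P,j}&=\sum_{H\cdot\alpha=j}\ \sum_m\Omega(P,\alpha,m)\,
  y^m\xi^\alpha\,,\\
\Phi_{P,k}&=\sum_{H\cdot\beta=k}\ \sum_n\Phi_{\beta,n}\,
  y^{n-P\cdot\beta}\xi^\beta\,.
\end{align*}
By Lemma~\ref{bounded} and (\ref{cast}), these are Laurent series in $y$
whose coefficients are Laurent polynomials in $\xi$. More precisely, there
is a constant $\kappa\geq1$, depending only on $(X,H)$, such that the
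exponents of $y$ in the two sums are at least $-\kappa(j^2+1)$ and
$-\kappa k^2$, respectively.

Fix $\eta$ with $0<\eta\leq1/100\kappa$, and put
$$B_\Phi(d)=\max\Big\{\,|\Phi_{\beta,n}|\ \Big|\ H\cdot\beta\leq d\,,\
n\leq-\frac{(H\cdot\beta)^2}{2f+\eta}\,\Big\}\,.$$

Fix also $P_0\in\pP$ and $j_0$ such that $h=h_{P_0,j_0}$ is not zero. Let
$m_0$ be its order. By the Hodge index theorem, the classes $PH$ with
$P\in\pP$ are distinct. So we can choose a product of closed arcs
$\TT_0\subset\TT$, with non-empty interior, on which the coefficient of
$y^{m_0}$ in $h$ has no zero and $\xi^{PH}\neq\xi^{P_0H}$ for all
$P\neq P_0$.

\begin{prop}\label{invert}
There is a constant $C$ such that the following holds for all large
integers $N$, all $0\leq k_0\leq N$ and all $\xi\in\TT_0$. For $n\leq N^2$,
the coefficient of $y^n$ in $h\,\Phi_{P_0,k_0}$ has absolute value at most
$$e^{CN}B_\Phi(CN)\,.$$
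\end{prop}
\begin{proof}
Put $j=j_0+k_0$, so that $|j|\leq2N$. Put $L=\Lambda N$, where $\Lambda$ is
a large integer, independent of $N$. For $L\leq l\leq2L$, let $d=j+lf$ and
$$u_l=y^{\,lj+l^2f/2}\sum_{H\cdot\beta=d}\ \sum_n
\Phi_{\beta,n}\,y^n\xi^\beta\,.$$
Note that $lj+l^2f/2=(d^2-j^2)/2f$. So the edge corresponds to the
exponents of $u_l$ up to
$$\frac{\eta\,d^2}{2f(2f+\eta)}-\frac{j^2}{2f}\,.$$
If $\Lambda$ is large, this number exceeds $3LN$.

We insert (\ref{edgeformula}), and rewrite $\Omega$ by means of
(\ref{twist}). The terms with given $P$ and $H\cdot\beta'=k$ contribute
$$z_{P,k}^{\,l}\;q_{P,k}(l)\,,\qquad\text{where}\quad
z_{P,k}=\xi^{PH}y^{\,k-c_P}\,.$$
Here $q_{P,k}$ is a polynomial in $l$ of degree at most two, which comes
from the weight $\chi(\O(P))-m-P\cdot\beta$. Its coefficients are Laurent
series of order at least $-\kappa\big((j-k)^2+1+k^2\big)$. The coefficient
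of $l^2$ is $\frac f2\,h_{P,j-k}\,\Phi_{P,k}$.

For large $\Lambda$ we have $4N<k_P(d)\leq2\eta l$. If $4N<k<k_P(d)$, the
contribution has order at least
$$l(k-c_P)-4\kappa k^2\geq\tfrac34\,lk>3LN\,.$$
We conclude that, for $L\leq l\leq2L$,
\begin{equation}\label{prony}
u_l\equiv\sum_{P\in\pP}\ \sum_{k=0}^{4N}z_{P,k}^{\,l}\;q_{P,k}(l)
\pmod{y^{3LN}}\,.
\end{equation}

Let $T$ be the shift $l\mapsto l+1$ and write $z=z_{P_0,k_0}$. Consider the
operator
$$\dD=(T-z)^2\prod(T-z_{P,k})^3\,,$$
the product extending over the pairs $(P,k)\neq(P_0,k_0)$ in (\ref{prony}).
Its degree in $T$ is at most $3|\pP|(4N+1)$, and we may assume that this is
at most $L$. Only boundedly many $z_{P,k}$ have negative order, so the
coefficients of $\dD$ have order at least $-C$. The operator kills all
terms of (\ref{prony}) but one. Evaluating at $l=L$, we get
\begin{equation}\label{isolated}
(\dD u)_L\equiv R\cdot h\,\Phi_{P_0,k_0}\pmod{y^{3LN-C}}\,,\qquad
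R=f\,z^{L+2}\prod(z-z_{P,k})^3\,.
\end{equation}
The order of $R$ is at most $(L+2)(N+C)+CN^2$, with $C$ independent of
$\Lambda$. For large $\Lambda$ and $N$ this is at most $\frac32LN$. So
(\ref{isolated}) determines the coefficients of $h\,\Phi_{P_0,k_0}$ up to
the exponent $N^2$. We now fix $\Lambda$ and estimate.

Each coefficient of $u_l$ of exponent less than $3LN$ is a sum of
polynomially many terms, all bounded by $B_\Phi(CN)$. Multiplied out, $\dD$
is a sum of at most $2^L$ monomials with coefficients of modulus one. So
the relevant coefficients of $(\dD u)_L$ are at most $e^{CN}B_\Phi(CN)$.

Up to a power of $y$ and a constant of modulus one, each factor $z-z_{P,k}$
is either $1-\zeta y^a$ with $a\geq1$ and $|\zeta|=1$, or
$\xi^{P_0H}-\xi^{PH}$ with $P\neq P_0$. At most $3|\pP|$ factors of $R$ are
of the second kind, and they are bounded away from zero on $\TT_0$. Each
value of $a$ occurs at most $6|\pP|$ times. Hence, up to a power of $y$,
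the series $1/R$ is dominated coefficientwise by
$$C\prod_{a\geq1}(1-y^a)^{-6|\pP|}\,.$$
The $i$-th coefficient of this series is at most $Ce^{C\sqrt i}$. All
exponents which occur are $O(N^2)$, so dividing by $R$ costs another factor
$e^{CN}$.
\end{proof}

\section{The main theorem}

\subsection{Preliminaries on subharmonic functions}

We write $y=e^{-t}$, with $\re t>0$.

\begin{lem}\label{mean}
Let $\omega\geq2$, $A\geq0$ and $0<\delta\leq1$. Let $g$ be holomorphic on
the unit disc, with
$$|g(0)|\geq e^{-A}\,,\qquad
\log|g(e^{-t})|\leq A+\delta\,(\re t)^{-\omega}\,.$$
Let $\lambda=\re t_0\in(0,1]$. Then the mean of $\log|g(e^{-t})|$ over the
disc $|t-t_0|\leq\lambda/2$ is at least
$$-C\delta\lambda^{-\omega}-A'\lambda^{-3/2}\,.$$
Here $C$ depends only on $\omega$, and $A'$ only on $A$.
\end{lem}
\begin{proof}
After a rotation we may assume that $t_0=\lambda$. By the Cauchy estimates,
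there is $t_1\geq10$, depending only on $A$, such that
$|g(e^{-t_1})|\geq e^{-A}/2$.

The map $\zeta=(t-\lambda/4)^{3/2}$ identifies the sector
$|\arg(t-\lambda/4)|<\pi/3$ with the right half plane. It sends our disc to
$\lambda^{3/2}K$, for a fixed compact subset $K$ of the open half plane.
Let $\zeta_0$ and $\zeta_1$ be the images of $t_0$ and $t_1$.

The function $u(\zeta)=\log|g(e^{-t})|$ is subharmonic and bounded above.
On the imaginary axis it is at most
$$A+C\delta\,(\lambda^{3/2}+|\zeta|)^{-2\omega/3}\,.$$
Let $V$ be the Poisson integral of this majorant. Then $V\geq0$, and
$W=V-u$ is non-negative and superharmonic. The Poisson kernel at $\zeta_1$
is at most $1/\pi\zeta_1$. Since $2\omega/3>1$, we get
$$W(\zeta_1)\leq2A+\log2+C\delta\,\lambda^{3/2-\omega}/\zeta_1\,.$$

Let $\mu$ be the mean of $W$ over $\lambda^{3/2}K$. The mean value
inequality, applied along chains of discs, gives $W\geq\mu/C$ on
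$\lambda^{3/2}K$. By scaling, the constant is independent of $\lambda$.
Outside a small disc around $\zeta_0$, we compare $W$ with the Green
function of the half plane. The minimum principle gives
$$W(\zeta_1)\geq\frac\mu C\,\log\frac{\zeta_1+\zeta_0}{\zeta_1-\zeta_0}
\geq\frac{\mu\,\lambda^{3/2}}{C\,\zeta_1}\,.$$
Hence $\mu\leq C\delta\lambda^{-\omega}+A'\lambda^{-3/2}$. The mean of $W$
over the disc in the variable $t$ is at most a fixed multiple of $\mu$. As
$u\geq-W$, the lemma follows.
\end{proof}

\subsection{The edge controls the growth}

We need one more fact about the reduced series, due to Toda
\cite{TodaL} and Bridgeland \cite{Br}. There is a factorization
$$Z=\exp\Big(-\sum_{\beta>0,\,n>0}nN_{n,\beta}\,y^nQ^\beta\Big)
\sum_\beta L_\beta(y)\,Q^\beta\,,$$
where $N_{n,\beta}$ is periodic in $n$ and the $L_\beta$ are Laurent
polynomials. In particular, every $Z_{P,k}$ is holomorphic on $0<|y|<1$.

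\begin{thm}\label{main}
Let $\phi$ be holomorphic on the unit disc with $\phi(0)=1$, and let
$\Phi=\phi Z$. Let $4/3\leq\theta<2$ and $\omega=\theta/(2-\theta)$. Assume
that
$$\log B_\Phi(d)=o(d^\theta)\,.$$

\noindent{\rm(a)} We have
$|Z_{\beta,n}|\leq\exp\big(o((H\cdot\beta)^\theta)\big)$, uniformly in
$n\leq0$.

\noindent{\rm(b)} We have
$\log|\phi(e^{-t})|\leq o\big((\re t)^{-\omega}\big)$, as $\re t\to0$.
\end{thm}
\begin{proof}
Let $\varepsilon>0$ be small. In this proof $A$ denotes constants which may
depend on $\varepsilon$, and $C$ constants which do not. All estimates are
uniform in $\xi\in\TT_0$.

Put $g=y^{-m_0}h\,\phi$. This is a power series whose constant term is
bounded away from zero. We have
$h\,\Phi_{P_0,k}=y^{m_0}g\,Z_{P_0,k}$. Apply Proposition~\ref{invert} with
$N$ of the size of $k+\sqrt{|n|}$. It shows that the coefficient of $y^n$
in $g\,Z_{P_0,k}$ has absolute value at most
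$$A\exp\big(\varepsilon k^\theta+\varepsilon|n|^{\theta/2}\big)\,.$$
The coefficient is zero for $n<-\kappa k^2$. For $n\geq0$ and $\lambda>0$
we have
$\varepsilon n^{\theta/2}\leq\lambda n/2+
C\varepsilon^{\omega+1}\lambda^{-\omega}$. Summing over $n$, we see that
$g$ is holomorphic on the unit disc, and that
\begin{equation}\label{upper}
\log\big|(g\,Z_{P_0,k})(e^{-t})\big|\leq
A+C\varepsilon k^\theta+\kappa k^2\re t
+C\varepsilon^{\omega+1}(\re t)^{-\omega}\,.
\end{equation}
Since $Z_{P_0,0}=1$, the case $k=0$ shows that Lemma~\ref{mean} applies to
$g$, with $\delta=C\varepsilon^{\omega+1}$.

Let $k\geq1$ and $\re t_0=\lambda=\varepsilon k^{\theta-2}$. With this
choice,
$$k^2\lambda=\varepsilon^{\omega+1}\lambda^{-\omega}=\varepsilon k^\theta
\qquad\text{and}\qquad\lambda^{-3/2}\leq Ak\,.$$
The function $\log|Z_{P_0,k}(e^{-t})|$ is subharmonic, so its value at
$t_0$ is at most its mean over $|t-t_0|\leq\lambda/2$. This mean is the
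mean of $\log|g\,Z_{P_0,k}|$ minus the mean of $\log|g|$. By (\ref{upper})
and Lemma~\ref{mean},
$$\log|Z_{P_0,k}|\leq C\varepsilon k^\theta+Ak
\qquad\text{on the circle }|y|=e^{-\lambda}\,.$$

By Cauchy's formula, a bound of the same form holds for the logarithm of
the modulus of the coefficient of $y^i$, whenever $i\leq Ck$. This
coefficient is a Laurent polynomial in $\xi$ of degree $O(k)$. Its own
coefficients are at most $e^{Ck}$ times its maximum on $\TT_0$, by Lagrange
interpolation at equally spaced points of each arc. The numbers
$Z_{\beta,n}$ with $H\cdot\beta=k$ and $n\leq0$ occur among them, with
$i=n-P_0\cdot\beta$. Hence
$$|Z_{\beta,n}|\leq\exp(C\varepsilon k^\theta+Ak)\,.$$
As $\varepsilon$ is arbitrary, this proves (a).

By (a), the hypothesis of the theorem holds for $Z$ as well. So
(\ref{upper}) with $k=0$ applies to $g_1=y^{-m_0}h$, and so does
Lemma~\ref{mean}. Fix $\xi\in\TT_0$. We have $g=g_1\phi$, and $\log|\phi|$
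is subharmonic. Taking means as before, we get
$$\log|\phi(e^{-t_0})|\leq
C\varepsilon^{\omega+1}\lambda^{-\omega}+A\lambda^{-3/2}\,,$$
for all $t_0$ with $\lambda=\re t_0\leq1$. This proves (b).
\end{proof}

Taking $\phi=1$ we get the following statement, which does not involve
$\chi(X)$.

\begin{cor}
Let $4/3\leq\theta<2$. Suppose that, for some $c>0$, infinitely many pairs
$(\beta,n)$ with $n\leq0$ satisfy
$|Z_{\beta,n}|\geq\exp(c\,(H\cdot\beta)^\theta)$. Then, with a possibly
smaller $c$, infinitely many pairs on the edge satisfy the same inequality.
\end{cor}

\section{Hilbert schemes of curves}

We can now bring in the Hilbert schemes of points.

\begin{thm}\label{growth}
Let $X$ be a projective Calabi-Yau threefold with $\chi(X)\neq0$, and let
$H$ be ample. There is a constant $c>0$ such that
$$|I_{n,\beta}|\geq\exp\big(c\,(H\cdot\beta)^{4/3}\big)
\qquad\text{and}\qquad n\leq-c\,(H\cdot\beta)^2$$
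for infinitely many pairs $(\beta,n)$.
\end{thm}
\begin{proof}
Suppose not. Then $\log B_D(d)=o(d^{4/3})$. By (\ref{BF}) we have
$D=\phi Z$ with $\phi=M^{\chi(X)}$, which is holomorphic on the unit disc.
We apply Theorem~\ref{main}(b) with $\theta=4/3$ and $\omega=2$, and obtain
\begin{equation}\label{false}
\chi(X)\log|M(e^{-t})|\leq o\big((\re t)^{-2}\big)\,.
\end{equation}
On the other hand, dominated convergence shows that
$$t^2\log M(e^{-t})=\sum_{k\geq1}\frac{t^2e^{-kt}}{k\,(1-e^{-kt})^2}
\longrightarrow\sum_{k\geq1}\frac1{k^3}\,,$$
as $t\to0$ in the sector $|\arg t|\leq\pi/3$. The real part of $1/t^2$ is
positive on the ray $\arg t=0$ and negative on the ray $\arg t=\pi/3$. So
(\ref{false}) fails on the first ray if $\chi(X)>0$, and on the second if
$\chi(X)<0$.
\end{proof}

In each degree only finitely many $I_{n,\beta}$ with $n\leq0$ are non-zero.
Thus the degrees in the theorem are unbounded, and we conclude:

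\begin{cor}
If $\chi(X)\neq0$, the virtual counts of the Hilbert schemes of curves of
positive arithmetic genus on $X$ are not bounded by any exponential
function of the degree.
\end{cor}

\end{document}
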